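# The critical point and the avalanche law in a model of banking crises.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Iori and Jafarey indicated that an interbank market of heterogeneous banks can become critical, with a power law in the sizes of avalanches of failures. We solve a version of their model for a large number $N$ of banks, keeping illiquid investment, endogenous loans and knock-on losses. We prove that there is a single critical point, the same for every fixed positive linkage. Near it, identical banks produce exponentially distributed avalanches. For heterogeneous banks, under an explicit non-degeneracy condition, the long-run number of avalanches with at least $s$ failures is asymptotic to $KN/s^2$. We obtain $K$, the scaling function and the cutoff. The power law comes from selection among banks, while knock-on effects stay subcritical.

## I. Introduction

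Bank failures tend to come in clusters. Long quiet spells are broken by episodes, such as that of 2007–2009, in which many institutions are lost together. A theory of the interbank market should say when such episodes occur and how large they are.

Iori and Jafarey [1] simulated a market in which banks with illiquid investments and random deposits lend to each other overnight. They reported a power law in avalanche sizes at a particular level of heterogeneity, and likened it to the transition in the Random Field Ising Model (RFIM) [2]. They also suggested that a critical heterogeneity exists for every linkage and rises as linkage falls. Related dynamic models have been studied numerically [3,4]. The analytical theory of contagion mostly takes exposures as given [5–8] or replaces them by a mean-field loss [9,10]. It provides conditions for large cascades and limit theorems for the losses. To our knowledge, it has not supplied the critical point or the avalanche law for a market like that of [1], where loans are created afresh by liquidity needs.

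In this paper, we derive both, under settlement conventions set out in Section II. The critical point exists for every fixed linkage but does not move with it. The power law appears when failures change the composition of the banking system. Its size exponent is 3, unlike those of the mean-field RFIM.

That a power law can arise when a control parameter is swept near an instability is an idea of Sornette [11]. The exponent 3 is also known, for a different reason, in fibre bundles loaded in equal steps [12]. Here nothing is driven from outside. Rare liquidity shortages cause the avalanches, and the avalanches move the control parameter.

## II. The Model.

There are $N$ banks at the outset, periods are labelled $t=1,2,\dots$, and a failed bank leaves for good. Each pair of banks is linked with probability $c\in(0,1]$, independently and once and for all.

Bank $k$ has a type $z_k\ge0$. In period $t$ it has deposits $A^k_t\ge 0$ and an investment opportunity $\omega^k_t=\sigma z_k\xi^k_t$. The variables $z,A,\xi$ are independent, and identically distributed within each family. We assume that $A$ is unbounded with a finite exponential moment, that $\xi>0$, and that $\xi$ and $z$ have finite positive means. The choice made in [1] is

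$$A=\bar A|1+\sigma_A\epsilon^1|,\qquad \xi=\bar\omega|1+\sigma_\omega\epsilon^2|,\qquad z=|\epsilon^3|,\tag{1}$$

with standard normal $\epsilon^i$ and $\sigma_A,\sigma_\omega>0$. Then $\sigma$ is the heterogeneity parameter. Identical banks correspond to $z\equiv1$.

Investments are locked up for $\tau\ge2$ periods. Let $V\ge0$ be the target equity, $\Delta_t$ any shortfall from it, and $a_t=A_t+V$. With interbank positions netted at face value, a bank's cash, investment and surplus are

$$X_t=a_t-\Delta_t-\sum_{j=1}^{\tau-1}I_{t-j},\qquad I_t=\min(\omega_t,X_t^+),\qquad Y_t=X_t-I_t,\tag{2}$$

where $u^\pm=\max(\pm u,0)$. The bank supplies $Y_t^+$ or demands $D_t=Y_t^-$.

The *deficiency* of a set of borrowers is its demand minus the supply of the lenders linked to it. All demands can be met if and only if no set has positive deficiency [13]. In that case one-period loans are made, in any feasible way.

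Otherwise one member of a set of largest deficiency is closed. It is chosen with probability proportional to $g(\text{demand})$, where

$$g(u)=1-e^{-u/u_0}.$$

The parameter $u_0>0$ is arbitrary. Small $u_0$ approximates a blind draw, and large $u_0$ a draw in proportion to demand. Nothing is recovered from the closed bank, so each creditor's surplus falls by the amount it had lent. Creditors may thus become borrowers and fail in turn. The test is repeated until the market clears. The number of banks closed in the period is the *size of the avalanche*.

Returns and interest are passed to shareholders. Losses are charged to equity and made good within $L$ periods, where $L$ is any fixed number. We require only that $\Delta_t$ lie between zero and the bank's losses over the preceding $L$ periods. Portfolios start in the stationary state described below, with no interbank debt outstanding.

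These conventions differ from those of [1] in a few respects. The repair time replaces a dividend rule, and there is no reserve requirement. Settlement is net, and a market that finds all feasible trades replaces rounds of random search. Finally, investment is committed before defaults are known. This last convention is relaxed in the Corollary.

## III. Analysis and Results.

Below, $\kappa$ and $C$ are positive constants, independent of $N$, which may change from line to line. All limits are for $N\to\infty$.

While the market clears and there are no losses, each bank follows (2) with $\Delta=0$, independently of the others. We call such a bank *free* and write $w=\sigma z$.

**Lemma 1.**

(i) *A free bank has a unique stationary state. Except with probability $Ce^{-\kappa n}$, uniformly in $w$, the inputs of $n$ periods erase all dependence on the initial portfolio.*

(ii) *In that state $|Y_t|\le\max(a_t,\dots,a_{t-\tau+1})$.*

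(iii) *Lowering $a$ by at most $\ell$ in each of $L+1$ periods changes no surplus by more than $(2L+3)\ell$.*

(iv) *The stationary mean $m(w)=\mathbb EY_t$ is Lipschitz and strictly decreasing, with slope bounded away from zero on bounded intervals. Also $m(0)>0>m(\infty)$.*

*Proof.* (i) Fix $\alpha>0$ with $\mathbb P(a\le\alpha)>0$, and take a block of $2\tau-1$ periods.

If $\mathbb P(\omega>\alpha)\ge1/2$, ask that $a>\tau\alpha$ and $\omega>\alpha$ in the middle period, and that $a\le\alpha$ in all the others. The first $\tau-1$ investments are then at most $\alpha$. So the middle one exceeds $\alpha$, and it forces the last $\tau-1$ to vanish.

Otherwise ask that $\omega\le\alpha$ and $a>\tau\alpha$ throughout. The last $\tau$ investments then equal the opportunities.

In either case the initial portfolio is forgotten, with probability bounded below uniformly in $w$. Disjoint blocks give the estimate. Restarting from the latest such block in the past defines the stationary state, as in the method of renovating events [14].

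(ii) We have $Y_t=a_t-O_t$, where $O_t=I_t+\dots+I_{t-\tau+1}$. If $t'$ is the latest of these periods with positive investment, then $O_t\le O_{t'}\le a_{t'}$. If there is none, $O_t=0$.

(iii) Cumulative investment obeys

$$G_t=\min\{G_{t-1}+\omega_t,\ \max(G_{t-1},\,G_{t-\tau}+a_t)\}.\tag{3}$$

The right side is nondecreasing in each argument and commutes with adding a constant to $G$. Hence lowering one $a_t$ by $\ell$ lowers every later $G$ by at most $\ell$. Now use $Y_t=a_t-G_t+G_{t-\tau}$.

(iv) Run (3) for $w<w'$ with the same inputs and the same start. Consider the last $\tau$ values of $G'-G$. Their maximum grows by at most $(w'-w)\xi_t$ per period, and their minimum never falls.

Choose $0<\xi_0<\xi_1$ with $\mathbb P(\xi_0\le\xi\le\xi_1)>0$. Take a block of $2\tau-1$ periods with $\xi\in[\xi_0,\xi_1]$ and $a>\tau w'\xi_1$ throughout. The primed bank invests its full opportunity in the last $\tau$ of them, so the minimum rises by at least $(w'-w)\xi_0$. The frequency of such blocks is bounded below for bounded $w'$. Since $G_t/t\to\mathbb EI$ and $m=\mathbb Ea-\tau\mathbb EI$, both slope bounds follow.

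Clearly $m(0)=\mathbb Ea>0$. As $w\to\infty$, $\mathbb EY^+\le\mathbb E(a-w\xi)^+\to0$. On the other hand, a demand exceeding $u$ results from the sequence

$$a\le\alpha\ \text{ for }\tau-1\text{ periods};\qquad a>u+\tau\alpha,\ \ \omega>u+\alpha;\qquad a\le\alpha.\tag{4}$$

Taking $u=1$ shows that $\mathbb ED$ stays bounded away from zero. ∎

A run of finite length is continuous in $w$. By (i) and (ii), the stationary averages used below are therefore bounded and continuous in $w$.

Put $\mu(\sigma)=\mathbb E\,m(\sigma z)$. If $z$ has an atom at zero, we take it small enough that $\mu(\infty)<0$. By Lemma 1, the equation

$$\mu(\sigma_c)=0\tag{5}$$

has a unique root, and $\mu(\sigma)$ is of exact order $\sigma_c-\sigma$ near it. At $\sigma_c$ mean demand equals mean supply. Both are positive, because $a$ is unbounded.

We turn next to linkage. Let $Z$ be the total surplus of the open banks.

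**Lemma 2.** *Suppose that mean demand is positive at $\sigma$, or that $\sigma\to\sigma_c$. With probability tending to one, the types and links have the following property. Fix any set omitting at most $\kappa N$ banks, and draw its surpluses from the free stationary state. Except with probability $e^{-\kappa N}$, this vector and every vector within $\ell^1$-distance $\kappa N$ of it behave as follows. The market clears if $Z\ge0$. If $Z<0$, the set of all borrowers is the unique set of largest deficiency.*

*Proof.* Let $n_0=\lceil3c^{-1}\ln N\rceil$. Any two disjoint sets of $n_0$ banks are linked, except with probability $N^{2n_0}e^{-cn_0^2}\to0$. By Chernoff's bound, every bank has a number proportional to $N$ of neighbours whose $\mathbb E\min(Y^+,1)$ exceeds a positive constant. The same holds for $\mathbb E\min(D,1)$.

Hoeffding's inequality then gives an $\eta>0$ such that each bank's neighbours supply more than $2\eta N$ and demand more than $2\eta N$. By the exponential moment and a union bound, any $n_0$ banks have $\sum|Y|\le\eta N/2$. These statements fail with probability at most $e^{-\kappa N}$. After a small perturbation, all three hold with the bound $\eta N$.

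A nonempty set $F$ of fewer than $n_0$ borrowers therefore has negative deficiency. If $|F|\ge n_0$, the set $F'$ of lenders not linked to $F$ has fewer than $n_0$ members. The deficiency of $F$ is

$$-Z-(\text{demand outside }F)+(\text{supply of }F').$$

If $F'$ is nonempty, the borrowers linked to one of its members lie outside $F$, so this is less than $-Z$. If $F'$ is empty, it is at most $-Z$. Equality holds exactly when $F$ contains all borrowers. ∎

**Theorem 1.** *For every fixed $c\in(0,1]$, the following hold with probability tending to one. If $\sigma<\sigma_c$, no bank fails before time $e^{\kappa N}$. If $\sigma>\sigma_c$, at least $\kappa N$ banks fail in the first period.*

*Proof.* Let $\sigma<\sigma_c$. If mean demand is zero, nobody ever borrows. Otherwise Lemma 2 applies. For typical types $\sum_km(\sigma z_k)\ge\mu N/2$, so Bernstein's inequality gives $\mathbb P(Z_t<0)\le e^{-\kappa N}$ for free banks. Banks are free until the first failure, and a union bound over $t$ proves the claim.

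If $\sigma>\sigma_c$, then with probability tending to one $Z_1\le-|\mu|N/2$ and $\sum_k(Y^k_1)^2\le CN$. The closed banks must account for a demand of at least $|Z_1|$. By the Cauchy–Schwarz inequality they number at least $\mu^2N/4C$. ∎

Thus the critical point does not depend on $c$. Identical banks have one too, since $\sigma$ raises the mean opportunity as well as its spread. The role of heterogeneity shows in the avalanches.

Let $\langle\cdot\rangle$ denote the average over types and the free stationary state at $\sigma_c$, and write $m$ for $m(\sigma_cz)$. The average for a bank chosen for closure is $\langle f\rangle_g=\langle g(D_0)f\rangle/\langle g(D_0)\rangle$. Define

$$v=\langle(Y_0-m)^2\rangle,\quad d=\langle D_0\rangle_g,\quad R=\frac{\langle D_{-1}\rangle_g}{d},\quad h=-\langle m\rangle_g,\quad b=\frac{(1-R)d}{v}.\tag{6}$$

On average, a closure removes a demand $d$ and destroys claims worth $Rd$. So $R$ measures the knock-on effect. The constant $h$ measures selection: it is the lasting gain in the system's mean surplus per closure.

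**Proposition.**

(i) *Always $R<1$.*

(ii) *For identical banks $h=0$. If $z=0$ with probability $q>0$ and $z=1$ otherwise, then $h=q\,\mathbb Ea/(1-q)>0$.*

(iii) *For the distributions (1), with any values of the other parameters, $h\ne0$ except at isolated values of $u_0$.*

*Proof.* (i) Let $\Gamma'=g$. Strict convexity gives

$$\Gamma(D_{-1})-\Gamma(D_0)\ge g(D_0)(D_{-1}-D_0),$$

with equality only if $D_{-1}=D_0$. The left side has mean zero by stationarity. The event $D_{-1}>0=D_0$ has positive probability, since $a_0$ is unbounded. Hence $\langle D_{-1}\rangle_g<d$.

(ii) Both statements follow from (5), because banks with $z=0$ never borrow.

(iii) Put $H(u)=\langle m\,\mathbf 1_{D_0>u}\rangle$. Then

$$h\,\langle g(D_0)\rangle=-u_0^{-1}\int_0^\infty e^{-u/u_0}H(u)\,du.$$

This is analytic in $u_0$, and $H$ does not depend on $u_0$. By uniqueness of the Laplace transform, it suffices to show that $H(u)<0$ for large $u$.

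Let $m(w_0)=0$. Only banks with $w<w_0$ contribute positively. For them, $D_0>u$ requires two independent events. One of the preceding $\tau$ values of $a$ must exceed $u$, and $w_0(\xi_{-1}+\dots+\xi_{1-\tau})$ must exceed $u$. Their contribution is at most $C\,\mathbb P(a>u)e^{-\kappa u^2}$.

Banks with $z>\sqrt u$ have $m\le m(2w_0)<0$ for large $u$. For them, the condition on $\omega$ in (4) holds once $\xi>C\sqrt u$. By the Gaussian tails in (1), they contribute at most $-\mathbb P(a>u)e^{-Cu}$. This term dominates. ∎

The distance of the system from criticality is measured by its *margin*

$$x=\frac1N\sum_{k\text{ open}}m(\sigma z_k),$$

which starts at $\varepsilon=\mu(\sigma)$, up to an error of order $N^{-1/2}$. Fix $\delta\in(0,1/4)$ and let $\mathcal W=[N^{-1/2+\delta},N^{-\delta}]$. We let $\sigma$ approach $\sigma_c$ from below as $N$ grows, with $\varepsilon\in\mathcal W$.

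**Theorem 2.** *Fix $c\in(0,1]$.*

(a) *Let the banks be identical, and consider the avalanches that remove the first $N^{1-\delta}$ of them. For each $u>0$, the fraction with size at least $u/(b\varepsilon)$ tends to $e^{-u}$ in probability.*

(b) *Let $h\neq0$, and take $x_-,x_+\in\mathcal W$ with $x_+\ge2x_-$. Start at $\varepsilon=x_-$ if $h>0$, and at $\varepsilon=x_+$ if $h<0$. With probability tending to one, the margin reaches the other end of $[x_-,x_+]$. Let $n(s)$ be the number of avalanches of size at least $s$ up to that time. If $sx_-$ is bounded and $sx_+$ is bounded away from zero, then*

$$n(s)=\frac{KN}{s^2}\Big[\Phi(bx_-s)-\Phi(bx_+s)+o(1)\Big]\tag{7}$$

*in probability, where*

$$\Phi(u)=(1+u)e^{-u},\qquad K=\frac{1}{|h|b}=\frac{v}{|h|(1-R)d}.$$

In particular $n(s)\sim KN/s^2$ for $1/x_+\ll s\ll1/x_-$. This range can be as wide as $N^\delta\ll s\ll N^{1/2-\delta}$. For $h>0$ the power law is cut off at $s=1/(b\varepsilon)$, which diverges like $(\sigma_c-\sigma)^{-1}$.

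The proof starts from a single avalanche. Fix types and links for which Lemma 2 holds, the initial margin is $(1+o(1))\varepsilon$, and the averages over types used below converge to their limits. This excludes a probability tending to zero.

Call a set $\mathcal B$ of banks *admissible* if it omits at most $N^{1-\delta/2}$ banks and its margin $x$ lies in $[\tfrac12N^{-1/2+\delta},2N^{-\delta}]$. Call a probability *negligible* if it is smaller than every power of $N$. All estimates are uniform in admissible $\mathcal B$. Set $W=N^2$ and $\lambda=\ln^2N$.

**Lemma 3.** *Let $Z_t$ be the total surplus of free stationary banks on an admissible set. Let $T$ be the first $t\ge1$ with $Z_t<0$, and put $\zeta=-xZ_T/v$.*

(i) *Uniformly in $u\ge0$, $\mathbb P(\zeta>u)=e^{-u}+o(1)$. Also $\mathbb P(\zeta>u)\le Ce^{-u/2}$, up to a negligible term.*

(ii) *Outside an event of negligible probability, the following holds. Suppose the real system has no failure up to time $W$, and has the free surpluses from $W$ until its first failure. Then its first avalanche occurs at $T$, and $\zeta\le\lambda$. The size $S$ and the new margin $x'$ satisfy*

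$$bxS=\zeta+o(1)(1+\zeta),\qquad \tfrac12N(x'^2-x^2)=\frac hb\,\zeta+o(1)(1+\zeta).\tag{8}$$

*No bank fails in $(T,T+W]$. By time $T+W$ each survivor agrees with every free solution driven by its inputs after $T$.*

*Proof. Step 1: the depth of a shortage.* We tilt the measure, following Bahadur and Ranga Rao [15]. Let $\psi(\theta)=\ln\mathbb Ee^{-\theta Z_0}$. For $\theta=o(1)$,

$$\psi'(\theta)=-Nx+(1+o(1))Nv\theta.$$

So $\psi$ has its minimum at $\theta=(1+o(1))x/v$, where $\psi=-(1+o(1))Nx^2/2v$. Fix this $\theta$ and put $d\mathbb Q=e^{-\theta Z_0-\psi}d\mathbb P$.

Under $\mathbb Q$ the banks are independent, with uniformly bounded exponential moments. The total $Z_0$ has mean zero and variance $(1+o(1))Nv$. Let $\phi$ be the corresponding normal density. The Berry–Esseen theorem and an integration by parts give, for $u\ge0$,

$$\mathbb P(Z_0<-u)=e^{\psi}\,\mathbb E_{\mathbb Q}[e^{\theta Z_0};Z_0<-u]=e^\psi\Big[\int_u^\infty e^{-\theta y}\phi(y)\,dy+O\Big(\frac{e^{-\theta u}}{\sqrt N}\Big)\Big].$$

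The integral is at most $e^{-\theta u}\phi(0)/\theta$. It is asymptotic to this for bounded $\theta u$, because $\theta\sqrt N\to\infty$. The error term is smaller than this bound by a factor $O(\theta)$.

Write $\mathcal E_t=\{Z_t<0\}$ and $p=\mathbb P(\mathcal E_0)$. Then $p\sim e^\psi\phi(0)/\theta$, and the estimates in (i) hold for $-xZ_0/v$ conditioned on $\mathcal E_0$. Moreover, for any event $\mathcal H$,

$$\mathbb P(\mathcal H\mid\mathcal E_0)\le e^\psi\,\mathbb Q(\mathcal H)/p\le\sqrt N\,\mathbb Q(\mathcal H).\tag{9}$$

*Step 2: the surroundings of a shortage.* Expanding in $\theta$ gives, uniformly in $j$,

$$\mathbb E_{\mathbb Q}Y_j^k=\mathbb EY_j^k-\theta\,\mathrm{Cov}(Y_0^k,Y_j^k)+O(\theta^2).$$

Summing over banks and subtracting $\mathbb E_{\mathbb Q}Z_0=0$, we get

$$\mathbb E_{\mathbb Q}Z_j=\frac\theta2\sum_k\mathbb E(Y_j^k-Y_0^k)^2+O(N\theta^2).$$

For $j\ne0$, each summand is at least the mean conditional variance of $Y^k_1$ given the inputs up to time 0. This is continuous in $w$, and positive because $a$ is unbounded. Hence $\mathbb E_{\mathbb Q}Z_j\ge2\kappa Nx$.

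Now apply Bernstein's inequality under $\mathbb Q$, using $Nx^2\ge N^{2\delta}/4$, and then (9). Given $\mathcal E_0$, the following fail with negligible probability:

- (A) $Z_j\ge\kappa Nx$ for $0<|j|\le2W$.
- (B) $|Y^k_j|\le\lambda$ for all $k$ and $|j|\le W$.
- (C) $N^{-1}\sum_kg(D^k_0)f^k=\langle g(D_0)f\rangle+o(1)$ for $f=1,\,D_0,\,D_{-1},\,m$.

*Step 3: the first shortage.* For this step, replace each $Y_t^k$ by its value in a run started empty at time $t-W$. By Lemma 1 this alters nothing for $|t|\le e^N$, except with probability $e^{-\kappa N^2}$. That is negligible even relative to $p=e^{-o(N)}$.

Let $\mathcal H_t$ be the shift to time $t$ of an event concerning surpluses at times $|j|\le W$. Then $\mathcal E_t\cap\mathcal H_t$ is independent of $\{T>t-2W\}$. Put $\Sigma=\sum_{t\ge1}\mathbb P(T>t-2W)$, which is finite. Summing over the value of $T$ gives

$$\mathbb P(\mathcal H_T)\le p\Sigma\;\mathbb P(\mathcal H_0\mid\mathcal E_0).$$

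By (A), $\beta=\sum_{0<j<2W}\mathbb P(\mathcal E_{-j}\mid\mathcal E_0)$ is negligible. Independence also gives

$$\mathbb P(T=t)\ge p\,\mathbb P(T>t-2W)-p\beta\,\mathbb P(T>t-4W).$$

Summing over $t$ yields $1\ge p\Sigma-p\beta(\Sigma+2W)$, so $p\Sigma\le1+o(1)$.

In particular $\mathbb ET\le2/p$, while $\mathbb P(T\le t)\le tp$. Thus, for any fixed $\kappa'>0$, we have $W<T<e^{\kappa'N}$ outside a negligible event. So the truncation can be undone, and

$$\mathbb P(\mathcal H_T)\le(1+o(1))\,\mathbb P(\mathcal H_0\mid\mathcal E_0)+\text{negligible}.$$

Applying this to events and their complements proves (i). It also transfers (A)–(C), for $|j|\le W$, to the neighbourhood of $T$. By a union bound, we may further assume that Lemma 2 applies at all times up to $T+W$. By (i), we may assume $\zeta\le\lambda$.

*Step 4: the avalanche.* The debts falling due at $T$ are the free demands at $T-1$. Let $n_1=\lceil x^{-1}\ln^3N\rceil$, which is at most $\sqrt N$. Count closed banks as zero. By (B), the first $n_1$ closures change surpluses, debts and the weights $g$ by $O(n_1\lambda)$ in $\ell^1$. So Lemma 2 continues to apply. Closures go on exactly while the total surplus is negative, and each is drawn from all current borrowers.

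A closure raises the total surplus by the bank's current demand minus its debts to open banks. This is at most $2\lambda$ in absolute value, since a bank cannot lose more than it lent. By (C), and since $n_1\lambda^2=o(N)$, its conditional mean is $(1-R)d+o(1)$. The change in $Nx$ is bounded, and has conditional mean $h+o(1)$.

By Azuma's inequality, both running sums stay within $x^{-2/3}$ of the sums of their conditional means. The exceptional probability is at most $4\exp(-\kappa x^{-1/3}/\ln^7N)$, which is negligible.

The shortage is $v\zeta/x=o(n_1)$, and $R<1$. The avalanche therefore ends before $n_1$ closures, with

$$(1-R)d\,S=v\zeta/x+o(S)+O(x^{-2/3}),\qquad N(x'-x)=hS+o(S)+O(x^{-2/3}).$$

Since $x'-x=O(n_1/N)=o(x)$, this gives (8).

*Step 5: recovery.* Total losses are at most $n_1\lambda$. As long as no further bank fails, Lemma 1(iii) and (B) bound the $\ell^1$-distance between real and free surpluses by $Cn_1\lambda=o(Nx)$. By (A) and Lemma 2, the market then clears in each period of $(T,T+W]$. After $T+L$ the survivors are free, and Lemma 1(i) gives the last assertion. ∎

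*Proof of Theorem 2.* After each avalanche, attach to the survivors a new free stationary process. Drive it by the real future inputs and by independent past ones. Given the set of survivors, it is independent of the history. The conclusion of Lemma 3(ii) for one cycle is its hypothesis for the next.

There are at most $N$ cycles, so we may discard all their negligible events. While the survivors remain admissible, we obtain margins $x_i$ and variables $\zeta_i$. These satisfy (8), and they satisfy Lemma 3(i) conditionally on the past.

(a) Here $x_i$ equals $\varepsilon$ times the surviving fraction, so $x_i\sim\varepsilon$. Each avalanche has size at least $u/(b\varepsilon)$ with conditional probability $e^{-u}+o(1)$. There are at least $\kappa N^{1/2}/\ln^3N$ avalanches. Azuma's inequality, with a union bound over their number, proves the claim.

(b) The variables $\min(\zeta_i,\lambda)$ have conditional mean $1+o(1)$. By Azuma's inequality, their centred sum over any $j-i$ consecutive cycles is at most $\sqrt{j-i}\,\ln^3N$ in absolute value, outside a negligible event. Summing (8) gives, uniformly in $i<j$,

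$$\tfrac12N(x_j^2-x_i^2)=\Big(\frac hb+o(1)\Big)(j-i)+O(\ln^7N).\tag{10}$$

The last term is $o(Nx_-^2)$.

Stop after the first avalanche, say the $M$th, at which the margin passes its target or admissibility is lost. By (10), the margin stays between $(1-o(1))x_-$ and $(1+o(1))x_+$, and $M\le CNx_+^2$.

Relabel the avalanches $j=0,\dots,M-1$, forwards in time if $h>0$ and backwards if $h<0$. Then (10) gives $x_j^2\ge\kappa(x_-^2+j/N)$. The total number of failures is thus at most

$$C\ln^3N\sum_j\frac1{x_j}\le CNx_+\ln^3N=o(N^{1-\delta/2}).$$

Admissibility is therefore never lost, and the target is reached. Using (10) again, we have uniformly in $j$

$$x_j\sim y_j,\qquad y_j^2=x_-^2+\frac{2|h|j}{bN},\qquad y_M\sim x_+.\tag{11}$$

By (8), the event $S_j\ge s$ is sandwiched between two events of the form $\zeta_j>(1+o(1))bx_js+o(1)$. By Lemma 3(i), each has probability $e^{-bx_js}+o(1)e^{-bx_js/8}$, given the earlier cycles and up to a negligible term. The error here is the geometric mean of the two bounds in that lemma.

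Since $\sum_je^{-\kappa y_js}=O(N/s^2)$, (11) shows that these conditional probabilities add up to

$$\sum_je^{-by_js}+o(N/s^2)=\frac{bN}{|h|}\int_{x_-}^{x_+}y\,e^{-bys}\,dy+o(N/s^2).$$

This is the right side of (7).

In chronological order, the count of either sandwiching event minus the sum of its conditional probabilities is a martingale. Its predictable variance is at most that sum. Stop it if the sum exceeds $CN/s^2$. Since $N/s^2\ge\kappa N^{2\delta}$, Chebyshev's inequality shows that it is $o(N/s^2)$ in probability. ∎

In [1], a creditor invests only cash that it has actually received. This changes at most the prefactor.

**Corollary.** *Suppose that after each write-off a creditor recomputes $I_t$ and $Y_t$ in (2), with $X_t$ reduced by its loss. In the setting of Theorem 2(b), for $1/x_+\ll s\ll1/x_-$, with probability tending to one,*

$$(1-R)^2-o(1)\le\frac{s^2n(s)}{KN}\le\frac1{1-R}+o(1).$$

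*Proof.* A creditor's surplus now falls by an amount between zero and its loss. In Step 4, the mean gain per closure thus lies between $(1-R)d-o(1)$ and $d+o(1)$. The mean change in $Nx$ is still $h+o(1)$. The other steps are unchanged, since Lemma 1(iii) allows for the extra period of lowered cash.

Up to the errors in (8), $bxS$ now lies between $(1-R)\zeta$ and $\zeta$. Correspondingly, the term $2|h|j/(bN)$ in (11) acquires a factor between $1-R$ and $1$. The counting argument bounds $n(s)$, to leading order, below and above by

$$\int_0^\infty\exp\Big(-\frac{bs}{1-R}\sqrt{\frac{2|h|j}{bN}}\Big)dj\qquad\text{and}\qquad\int_0^\infty\exp\Big(-bs\sqrt{\frac{2(1-R)|h|j}{bN}}\Big)dj.$$

These equal $(1-R)^2KN/s^2$ and $KN/((1-R)s^2)$. ∎

We can now compare with the RFIM. At its mean-field critical point, each flipped spin triggers one more on average. The size exponent is $3/2$, or $9/4$ after integration over the field [2,16]. Here the knock-on ratio $R$ stays below one even at $\sigma_c$, and it only multiplies sizes by $1/(1-R)$. At a given margin, sizes are exponential with mean $1/(bx)$. Identical banks keep their margin, so they keep this law. When $h\ne0$, failures move the margin, and mixing the exponential laws gives the cumulative law $s^{-2}$, that is, size exponent 3.

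## IV. Conclusions:

In this version of the model, the critical point and the power law suggested by the simulations of [1] can both be derived. The critical point is where the mean supply of liquidity meets the mean demand, whatever the fixed linkage. Heterogeneity matters because the banks that fail differ systematically from those that remain.

The results have limits. They rely on the conventions of Section II, and do not exclude an effect of linkage in small systems, on sparse networks or under imperfect search. The avalanche law is proved below $\sigma_c$ and outside the window of width about $N^{-1/2}$ around it. It is also a long-run law: by Step 3, the wait between avalanches at margin $x$ is $\exp[(1+o(1))Nx^2/2v]$. We therefore do not claim that it fixes the slope measured in a short simulation.

For policy, the analysis separates two tasks. In a well-connected market, reducing losses on interbank debt shrinks avalanches by at most the factor $1-R$. Widening the aggregate liquidity margin shrinks them in inverse proportion to it, and makes them exponentially rarer.
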